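\documentclass{article}
\usepackage[british]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
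\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Nilp}{\mathrm{Nilp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Xo}{\mathring{X}}

\title{Hecke Functors and Singular Supports of Non-holonomic D-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arinkin, Gaitsgory, Kazhdan, Raskin, Rozenblyum and Varshavsky showed that an ind-holonomic D-module on $\Bun_G$ has nilpotent singular support if its Hecke transforms have no singular codirections along the curve. They conjectured that holonomicity is unnecessary. We prove this conjecture, for unbounded complexes and with any level structure. We also show that the semiclassical support of a Hecke eigensheaf lies in the Hitchin fibre of its eigenvalue.
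\end{abstract}

\section{Introduction}
Let $X$ be a smooth projective connected curve and $G$ a connected reductive group over an algebraically closed field $k$ of characteristic $0$. The points of $T^*\Bun_G$ are the Higgs bundles $(P,\varphi)$, and those with $\varphi$ everywhere nilpotent form the \underline{global nilpotent cone} $\Nilp$. To each cocharacter $\lambda$ is attached a Hecke functor $H_\lambda: D(\Bun_G)\to D(\Bun_G\times X)$, where $D(-)$ is the unbounded derived category of all D-modules. The \underline{singular support} $SS(\CF)$ of a complex is the union of the characteristic varieties of the coherent submodules of its cohomology modules, taken on smooth charts. Write $0_X$ for the zero section of $T^*X$. The following is known.

\begin{theorem}[{\cite{NY}, \cite[14.2.4, 14.4.4]{AGKRRV}}]\label{thm_known}
Let $\CF\in D(\Bun_G)$ be ind-holonomic. Then $SS(\CF)\subseteq\Nilp$ if and only if $SS(H_\lambda\CF)\subseteq T^*\Bun_G\times 0_X$ for all $\lambda$.
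\end{theorem}

The ``only if'' part is due to Nadler and Yun. The ``if'' part is one of the main theorems of \cite{AGKRRV}, where it is used to settle Laumon's conjecture on the singular support of Hecke eigensheaves (\cite[6.3.1]{Lau87}). In \cite[\S14.4]{AGKRRV} it is conjectured that it holds for all D-modules. Our main result confirms this.

\begin{theorem}[Corollary \ref{cor_main}]\label{thm_main}
Let $\CF\in D(\Bun_G)$ be arbitrary. Then $SS(\CF)\subseteq\Nilp$ if and only if $SS(H_\lambda\CF)\subseteq T^*\Bun_G\times 0_X$ for all $\lambda$.
\end{theorem}

For general D-modules, \cite{AGKRRV} obtains nilpotence under the stronger hypothesis that each $H_\lambda\CF$ lies in $D(\Bun_G)\otimes\mathrm{QLisse}(X)$, that is, is built from external products with local systems on $X$.\footnote{For a single D-module the two conditions differ. The heat module $\CD/\CD(\partial_x^2-\partial_y)$ on $\mathbf A^1_y\times\mathbf A^1_x$ has characteristic variety $T^*\mathbf A^1_y\times 0$. But it is free over $k[x,\partial_x]$, so no nonzero section satisfies a differential equation in $x$ alone.} Our version holds with any level structure, and separately at each point of $X$.

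Theorem \ref{thm_main} follows from a lower bound for the singular support of every Hecke transform. We prove this bound for D-modules depending on a formal parameter $\hbar$, so we need a notion of support which is not conic. Put $K=k((\hbar))$. For a smooth variety $Y$, let $\CR_Y\subseteq\CD_Y\otimes k[[\hbar]]$ be the subalgebra generated by $\CO_Y\otimes k[[\hbar]]$ and $\hbar T_Y$. Then $\CR_Y/\hbar=\CO_{T^*Y}$ and $\CR_Y[\hbar^{-1}]=\CD_Y\otimes K$. Let $D_K(Y)$ be the unbounded derived category of quasi-coherent $\CD_Y\otimes K$-modules.

\begin{definition}[semiclassical support]\label{def_ms}
For $\xi\in T^*Y$, let $\hat\CR_\xi$ be the completion of $\CR_Y$ at the maximal ideal of $\xi$. For a complex $\CF$ of quasi-coherent $\CR_Y$-modules, put $\CF_\xi=\hat\CR_\xi\otimes_{\CR_Y}\CF$. The \underline{semiclassical support} of $\CF\in D_K(Y)$ is $MS(\CF)=\{\xi:\CF_\xi\neq0\}$.
\end{definition}

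This extends to smooth stacks, and $SS(\CF)=MS(\CF\otimes K)$ for an ordinary D-module (Lemma \ref{lem_ms}).

\begin{theorem}[Theorem \ref{thm_lower}]\label{thm_lower_intro}
Let $\CF\in D_K(\Bun_G)$, $(P,\varphi)\in MS(\CF)$ and $x\in X$. Let $\tau$ be the semisimple part of $\varphi(x)$, and let $\lambda$ be a cocharacter of the centre of the centraliser of $\tau$. Then there is a modification $(P',\varphi')$ of $(P,\varphi)$ at $x$, of type $\lambda$, such that $(P',\varphi',x,\langle\lambda,\tau\rangle)\in MS(H_\lambda\CF)$.
\end{theorem}

Hecke eigensheaves are expected to quantise Hitchin fibres (see \cite{BD} for opers, and \cite{KW,DP}). The parameter $\hbar$ lets us prove a support statement of this kind for all fibres, including the singular and non-reduced ones. When the local system does not depend on $\hbar$, the fibre is $\Nilp$ and one recovers Laumon's statement.

\begin{theorem}[Corollary \ref{cor_eigen}]\label{thm_eigen_intro}
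Let $\CF\in D_K(\Bun_G)$ be a Hecke eigensheaf whose eigenvalue comes from an $\hbar$-connection over $k[[\hbar]]$. Let $b$ be the Hitchin image of the Higgs bundle obtained by setting $\hbar=0$. Then $MS(\CF)$ lies in the Hitchin fibre over $b$.
\end{theorem}

The difficulty in any lower bound for a direct image is that different points of a fibre may contribute terms which cancel. As in \cite[\S20]{AGKRRV}, we choose $\lambda$ so that one of the contributing points is isolated. We then show that, after completing at a covector, this point contributes a direct summand, and that the summand is an exact functor of $\CF$. Exactness is what allows us to drop all finiteness assumptions on $\CF$.

The closest antecedent of this step is the theory of direct images of coherent microdifferential modules on complex manifolds (\cite[Ch.~II, \S3]{SKK}, \cite{SS}, and \cite{KS} with a parameter). We give a direct algebraic argument, which reduces modulo $\hbar$ in the manner of Laumon's treatment of filtered direct images \cite{Lau83}.

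\S\ref{sec_prelim} collects the properties of $MS$ and the geometry of Hecke modifications. \S\ref{sec_isolated} treats direct images at an isolated characteristic point. The theorems are proved in \S\ref{sec_proof}. The Appendix contains the ring theory that we use.

\subsection*{Conventions}
Varieties are over $k$, and points are $k$-points. Modules are quasi-coherent. A ``$K$-module on $Y$'' is a $\CD_Y\otimes K$-module. A \underline{lattice} in a coherent $K$-module $\CM$ is a coherent $\CR_Y$-submodule $\CM_0$ with $\CM_0[\hbar^{-1}]=\CM$. We ignore overall cohomological shifts.

$T$ is a maximal torus of $G$ and $W$ is the Weyl group. We identify $\fg^*$ with $\fg$ by a non-degenerate invariant form. For $\lambda\in X_*(T)$, $V_\lambda$ is the irreducible representation of the dual group $\check G$ with extremal weight $\lambda$. We also write $\lambda$ for $d\lambda(1)\in\ft$.

We fix an effective divisor $S$ on $X$, possibly empty, and put $\Xo=X-S$. $\Bun$ is the stack of $G$-bundles trivialised along $S$. Its cotangent space at $P$ is $H^0(X,\fg_P^*\otimes\omega(S))$. For $x\in\Xo$ with local coordinate $t$, a \underline{frame} of $P$ at $x$ is a section $e$ over the formal disc. For $u\in\fg((t))$, replacing $e$ by $e(1+\epsilon u)$ defines a first order deformation of $P$. Its pairing with $\varphi$ is $\mathrm{Res}_x\langle\varphi,u\rangle$; this fixes our sign.

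$\CH^\mu$ is the stack of $(P,P',x,\beta)$, where $x\in\Xo$ and $\beta$ is an isomorphism between $P$ and $P'$ on $X-x$ which respects the trivialisations along $S$, and under which $e'=e\,t^\mu$ for suitable frames $e,e'$ at $x$. Such frames are called \underline{adapted}. The closure $\overline\CH^\lambda$ is the union of the $\CH^\mu$ for $\mu$ a weight of $V_\lambda$. We have the maps $p=P$ to $\Bun$ and $q=(P',x)$ to $\Bun\times\Xo$. Both are smooth on each $\CH^\mu$, and $q$ is projective on $\overline\CH^\lambda$.

Locally over $(P,x)$, the stack $\overline\CH^\lambda$ is $\Bun\times\Xo\times\overline\Gr^\lambda$, where $\overline\Gr^\lambda$ is the Schubert variety in the affine Grassmannian. The objects $\CF\boxtimes\CO_{\Xo}\boxtimes\IC_\lambda$ glue to $\CF\tilde\boxtimes\IC_\lambda$, and $H_\lambda\CF=q_*(\CF\tilde\boxtimes\IC_\lambda)$.

\section{Preliminaries on semiclassical supports and Hecke modifications}\label{sec_prelim}

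\begin{lemma}\label{lem_ms}
Let $Y$ be a smooth variety.\\
1) If $\CM$ is a coherent $K$-module with lattice $\CM_0$, then $MS(\CM)=\mathrm{supp}(\CM_0/\hbar)$. In particular it is closed.\\
2) For $\CF\in D_K(Y)$, $MS(\CF)$ is the union of the $MS(\CM)$ over all coherent submodules $\CM$ of all $H^j\CF$.\\
3) For $\CF\in D(Y)$, $SS(\CF)=MS(\CF\otimes K)$.\\
4) If $f$ is smooth, $MS(f^*\CF)$ consists of the pullbacks of the covectors in $MS(\CF)$. If $i$ is a closed immersion of smooth varieties, $MS(i_*\CF)$ consists of the covectors whose restriction lies in $MS(\CF)$. If $\CN$ is a coherent $K$-module, $MS(\CF\boxtimes_K\CN)=MS(\CF)\times MS(\CN)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_ring}, the functor $\CM\mapsto\CM_\xi$ is exact and commutes with filtered colimits. This gives 2). It also shows that $(\CM_0)_\xi$ has no $\hbar$-torsion, so $\CM_\xi=0$ if and only if $(\CM_0)_\xi=0$. By Nakayama's lemma this happens if and only if the completion of $\CM_0/\hbar$ at $\xi$ vanishes. This gives 1).

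If $F$ is a good filtration on a coherent D-module $\CM$, then $\sum_j\hbar^jF_j\CM\otimes k[[\hbar]]$ is a lattice in $\CM\otimes K$ with reduction $\mathrm{gr}^F\CM$. Hence 3).

The three functors in 4) are exact and commute with colimits, so it suffices to treat a coherent module with a lattice $\CM_0$. Then $f^*\CM_0$, $i_*\CM_0$ and $\CM_0\boxtimes_{k[[\hbar]]}\CN_0$ are lattices. Here $i_*\CM_0$ is locally $\CM_0[\hbar\partial_1,\dots,\hbar\partial_c]$, with $\partial_j$ the normal coordinate fields. In the first two cases the reduction is locally the pullback of $\CM_0/\hbar$ along a smooth map, pushed forward along a closed immersion into the cotangent bundle. In the third it is $\CM_0/\hbar\boxtimes\CN_0/\hbar$. Now apply 1).
\end{proof}

By 4), $MS$ is defined on smooth stacks by means of smooth charts. Next we compute the cotangent correspondence of $\CH^\mu$. The computation goes back to \cite{NY}.

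\begin{lemma}\label{lem_corr}
Let $h=(P,P',x,\beta)\in\CH^\mu$, $\varphi\in T^*_P\Bun$, $\varphi'\in T^*_{P'}\Bun$ and $a\in T^*_xX$.\\
1) $p^*\varphi=q^*(\varphi',a)$ in $T_h^*\CH^\mu$ if and only if $\varphi'=\beta(\varphi)$ on $X-x$ and $a=\langle\mu,\varphi(x)\rangle$, the pairing being computed in an adapted frame.\\
2) In this case $\varphi$ and $\varphi'$ have the same Hitchin image. If $\tau\in\ft^*\otimes T_x^*X$ is conjugate to the semisimple part of $\varphi(x)$ or of $\varphi'(x)$, then $a=\langle w\mu,\tau\rangle$ for some $w\in W$.
\end{lemma}

\begin{proof}
1) Choose $x_1\in\Xo-x$. The tangent space of $\CH^\mu$ at $h$ is spanned by vectors of three kinds.

i) Reglue $P$ and $P'$ simultaneously at $x_1$. As $X-x_1$ is affine, these vectors surject onto the tangent space $H^1(X,\fg_{P'}(-S))$ at $P'$.

ii) Fix $(P',x)$ and reglue $P$ at $x$ by a section $u$ of $\fg_{P'}$ over the disc. These vectors span the tangent space of the fibre of $q$, which is homogeneous under the automorphisms of $P'$ over the disc.

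iii) Fix $P'$, move $x$ to $t=\epsilon$, and give $P$ the frame $e'(t-\epsilon)^{-\mu}=e(1+\epsilon\mu/t)$.

By non-degeneracy of the residue pairing, the two covectors agree on i) if and only if $\varphi'=\beta(\varphi)$ near $x_1$, hence on $X-x$. They then agree on ii), since $\langle\varphi',u\rangle$ has no pole at $x$. They agree on iii) if and only if $a(\partial_t)=\mathrm{Res}_x\langle\varphi,\mu/t\rangle$.

2) The invariant polynomials of $\varphi$ and $\varphi'$ agree on $X-x$, hence everywhere. Write $\varphi=A(t)dt$ in the adapted frame. As $\Ad(t^{-\mu})A$ has no pole, $A(0)$ lies in the parabolic subalgebra on which $\mu$ has weights $\leq0$. Its weight zero component $A_0$ has the same invariants as $A(0)$. Conjugate the semisimple part of $A_0$ into $\ft$ by the centraliser of $\mu$, and call the result $\tau_1$. Then $\langle\mu,A(0)\rangle=\langle\mu,A_0\rangle=\langle\mu,\tau_1\rangle$, and $\tau_1dt\in W\tau$.
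\end{proof}

Let $(P,\varphi)\in T^*\Bun$ and $x\in\Xo$. Choose a frame $e$ in which $\varphi=A(t)dt$ and the semisimple part $\tau$ of $A(0)$ lies in $\ft$. From now on we use $dt$ to trivialise $T_x^*X$. Let $L$ be the centraliser of $\tau$, a Levi subgroup. Then $A(0)\in\fl$, and $\ad A(0)$ is invertible on $\fl^\perp$. Conjugating successively by $\exp(t^ju_j)$ with $u_j\in\fl^\perp$, $j\geq1$, we arrange that $A\in\fl[[t]]$.

\begin{definition}[central modification]
Let $\lambda$ be a cocharacter of the centre of $L$. The \underline{central modification} of $(P,\varphi)$ of type $\lambda$ at $x$ is the bundle $P'$ with frame $e'=e\,t^\lambda$, together with the Higgs field $\varphi'$ which equals $\varphi$ on $X-x$.
\end{definition}

Since $t^\lambda$ centralises $A$, we have $\varphi'=A(t)dt$ in the frame $e'$. So $\varphi'$ is regular at $x$, and $(P,\varphi)$ is the central modification of $(P',\varphi')$ of type $-\lambda$. The nilpotent part of $A(0)$ lies in $[\fl,\fl]$, so the covector $a$ of Lemma \ref{lem_corr} is $\langle\lambda,\tau\rangle$.

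\begin{lemma}[cf.\ {\cite[\S20]{AGKRRV}}]\label{lem_isolated}
The point $t^\lambda$ is isolated in the set of $g\in\overline\Gr^\lambda$ with $\Ad(g^{-1})A\in\fg[[t]]$.
\end{lemma}

\begin{proof}
We may work in the open orbit $\Gr^\lambda$. Put $\fL=\fg[[t]]$ and $\fL'=\Ad(t^\lambda)\fL$. The tangent space of $\Gr^\lambda$ at $t^\lambda$ is
\[
\fL/(\fL\cap\fL')=\bigoplus_{\langle\alpha,\lambda\rangle>0}\fg_\alpha\otimes k[[t]]/t^{\langle\alpha,\lambda\rangle}.
\]
The operator $\ad A$ preserves $\fL$ and $\fL'$. The tangent space of the subscheme in question is its kernel on this quotient. None of the roots above is a root of $L$, so $\ad A$ is invertible modulo $t$ on the quotient, hence invertible.
\end{proof}

\section{The case of an isolated characteristic point}\label{sec_isolated}
In this section $Y'$ is a smooth affine variety, $\PP$ is a projective space, $Z=\PP\times Y'$, and $f:Z\to Y'$ is the projection. Let $\rho:\PP\times T^*Y'\to T^*Z$ be the closed immersion given by the zero section of $T^*\PP$. Fix $\xi'\in T^*Y'$ and a closed subset $C\subseteq T^*Z$, and put
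\[
\Sigma=\{z\in\PP:\rho(z,\xi')\in C\}.
\]
Let $\mathcal C\subseteq D_K(Z)$ be the full subcategory of bounded complexes $\CN$ with coherent cohomology and $MS(\CN)\subseteq C$.

\begin{proposition}\label{prop_isolated}
1) If $\Sigma$ is empty, then $(f_*\CN)_{\xi'}=0$ for all $\CN\in\mathcal C$.\\
2) Let $z$ be an isolated point of $\Sigma$, and put $\zeta=(z,\xi')$. There is a cohomological functor $\Theta^\bullet$ from $\mathcal C$ to $K$-vector spaces, with natural surjections
\[
H^j(f_*\CN)_{\xi'}\twoheadrightarrow\Theta^j(\CN).
\]
3) Let $\CN\in\mathcal C$ be a module. Suppose it has a lattice $\CN_0$ such that the stalk of $L\rho^*(\CN_0/\hbar)$ at $\zeta$ is concentrated in degree $0$. Then $\Theta^j(\CN)=0$ for $j\neq0$, and $\Theta^0(\CN)\neq0$ if and only if that stalk is nonzero.
\end{proposition}

\begin{proof}
Put $R=\Gamma(Y',\CR_{Y'})$ and $\bar R=R/\hbar$. Let $\fm\subseteq R$ and $\bar\fm\subseteq\bar R$ be the maximal ideals of $\xi'$. Let $\mathcal C_0$ be the derived category of bounded complexes $\CN_0$ of $\CR_Z$-modules with coherent cohomology such that the cone $\CN_0/\hbar$ of $\hbar$ is supported in $C$. We first work in $\mathcal C_0$.

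Let $\DR(\CN_0)$ be the direct image on $\PP$ of $\Omega^\bullet_{\PP}\otimes\CN_0$, with differential $\hbar d_\PP$ and with the top forms in degree $0$. It is a complex of Zariski sheaves of $R$-modules. Put $f_*\CN_0=R\Gamma(\PP,\DR(\CN_0))$. After inverting $\hbar$ this is the usual direct image. It is a perfect complex of $R$-modules by Lemma \ref{lem_lattice}. Modulo $\hbar$, the de Rham complex becomes the Koszul complex of the equations of $\rho$. So $\DR(\CN_0/\hbar)$ is the direct image on $\PP$ of
\[
B=\omega_\PP\otimes L\rho^*(\CN_0/\hbar).
\]

Put $E_n=(R/\fm^n)\otimes^L_R\DR(\CN_0)$. Then $E_1$ is the derived restriction of $B$ to $\PP\times\{\xi'\}$, a bounded complex with coherent cohomology supported in $\Sigma$. Each $E_n$ is a successive extension of finitely many copies of $E_1$. Hence its cohomology sheaves are supported in $\Sigma$, and the $H^j(\PP,E_n)$ are finite dimensional. As $R/\fm^n$ has a finite resolution by finitely generated projective right modules, $R\Gamma(\PP,E_n)=(R/\fm^n)\otimes^L_Rf_*\CN_0$. Since $f_*\CN_0$ is perfect and inverse limits of finite dimensional spaces are exact, we get
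\begin{equation}\label{eq_limit}
H^j(f_*\CN_0)_{\xi'}=\varprojlim_nH^j(\PP,E_n).
\end{equation}

By Lemma \ref{lem_lattice}, $\mathcal C$ is obtained from $\mathcal C_0$ by inverting $\hbar$ in the Hom groups. So (\ref{eq_limit}) proves 1).

2) The decomposition of $\Sigma$ into $\{z\}$ and its complement makes the stalk $H^j(E_n)_z$ a direct summand of $H^j(\PP,E_n)$, naturally in $n$ and $\CN_0$. Define
\[
\Theta_0^j(\CN_0)=\varprojlim_nH^j(E_n)_z.
\]
The terms are finite dimensional, so this is a cohomological functor on $\mathcal C_0$. By (\ref{eq_limit}) it is a natural direct summand of $H^j(f_*\CN_0)_{\xi'}$. In particular its values are finitely generated $\hat\CR_{\xi'}$-modules. The functor $\Theta^j=\Theta_0^j[\hbar^{-1}]$ descends to $\mathcal C$, and this proves 2).

3) We compute $\Theta_0^j(\CN_0/\hbar)$. The complex $(R/\fm^n)\otimes^L_R\bar R$ has cohomology $\bar R/\bar\fm^n$ in degree $0$, and the kernel of $\hbar$ on $R/\fm^n$ in degree $-1$. These kernels form a pro-zero system, by the Artin--Rees property applied to $\hbar R\subseteq R$. Therefore
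\[
\Theta_0^j(\CN_0/\hbar)=\varprojlim_nH^j\big((\bar R/\bar\fm^n)\otimes^L_{\bar R}B_\zeta\big),
\]
where $B_\zeta$ is the ordinary stalk. It is a perfect complex over the local ring of $\PP\times T^*Y'$ at $\zeta$, which is flat over $\bar R$. So the right hand side is the $\bar\fm$-adic completion of $H^j(B_\zeta)$. It vanishes if and only if $H^j(B_\zeta)$ does.

Under our hypothesis, $\Theta_0^j(\CN_0/\hbar)=0$ for $j\neq0$. Consider the exact sequence
\[
\Theta_0^{j-1}(\CN_0/\hbar)\to\Theta_0^j(\CN_0)\xrightarrow{\hbar}\Theta_0^j(\CN_0)\to\Theta_0^j(\CN_0/\hbar)\to\Theta_0^{j+1}(\CN_0).
\]
For $j\neq0$, $\hbar$ is surjective on $\Theta_0^j(\CN_0)$, so this module vanishes by Nakayama's lemma. For $j=0$, it follows that $\Theta_0^0(\CN_0)$ has no $\hbar$-torsion and that its reduction is $\Theta_0^0(\CN_0/\hbar)$. Hence $\Theta^0(\CN)\neq0$ if and only if $H^0(B_\zeta)\neq0$.
\end{proof}

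\section{Proof of the main theorem}\label{sec_proof}
Fix $\lambda$ and a point $(P',x)\in\Bun\times\Xo$. We first put the Hecke functor near this point in the form of \S\ref{sec_isolated}.

We may enlarge $S$ by a multiple of a point other than $x$. This replaces $\Bun$ by a smooth cover, commutes with Hecke functors near $x$, and is harmless for $MS$ by Lemma \ref{lem_ms}.4. Over a given quasi-compact open substack of $\Bun_G$, the stack $\Bun$ is a smooth quasi-projective variety once $S$ is large (\cite[\S3.1]{Var}).

So we may choose an open subvariety $Y\subseteq\Bun$ and an affine open neighbourhood $Y'\subseteq Y\times\Xo$ of $(P',x)$ such that $p$ maps $\overline H=q^{-1}(Y')\subseteq\overline\CH^\lambda$ into $Y$. Put $H^\mu=\overline H\cap\CH^\mu$. Choose a closed immersion $i:\overline H\to Z=\PP\times Y'$ over $Y'$, and put
\[
N(\CF)=i_*(\CF\tilde\boxtimes\IC_\lambda).
\]
The functor $N:D_K(Y)\to D_K(Z)$ is t-exact, commutes with colimits and preserves coherence. On $Y'$ we have $H_\lambda\CF=f_*N(\CF)$.

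\begin{lemma}\label{lem_bound}
Every covector in $MS(N(\CF))$ is based at a point $h$ of some $H^\mu$, and its restriction to $T_hH^\mu$ is $p^*\xi$ for some $\xi\in MS(\CF)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_ms}.4, the assertion is local on $\overline H$ for the \'etale topology and independent of the embedding into a smooth variety. So we may replace $N(\CF)$ by $\CF\boxtimes\CO_{\Xo}\boxtimes\IC_\lambda$, with $\overline\Gr^\lambda$ embedded equivariantly in a projective space. Its semiclassical support is $MS(\CF)\times0_{\Xo}\times SS(\IC_\lambda)$. As $\IC_\lambda$ is $G[[t]]$-equivariant, every covector in $SS(\IC_\lambda)$ is conormal to an orbit $\Gr^\mu$.
\end{proof}

This gives the upper bound of Nadler and Yun in our setting.

\begin{proposition}\label{prop_upper}
Let $\CF\in D_K(\Bun)$ and $\xi'=(P',\varphi',x,a)\in MS(H_\lambda\CF)$. Then some $(P,\varphi)\in MS(\CF)$ has the same Hitchin image as $(P',\varphi')$. If $\tau\in\ft^*$ is conjugate to the semisimple part of $\varphi'(x)$, then $a=\langle\mu,\tau\rangle$ for some weight $\mu$ of $V_\lambda$.
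\end{proposition}

\begin{proof}
The functor $\CF\mapsto(f_*N(\CF))_{\xi'}$ has finite cohomological amplitude and commutes with colimits. Hence it is nonzero on some coherent submodule $\CM$ of some $H^j(\CF|_Y)$. Apply Proposition \ref{prop_isolated}.1 with $C=MS(N(\CM))$: the set $\Sigma$ is not empty. By Lemma \ref{lem_bound}, $q^*\xi'=p^*\xi$ at a point of some $H^\mu$, with $\xi\in MS(\CM)\subseteq MS(\CF)$. Now use Lemma \ref{lem_corr}.
\end{proof}

\begin{theorem}\label{thm_lower}
Let $\CF\in D_K(\Bun)$, $\xi=(P,\varphi)\in MS(\CF)$ and $x\in\Xo$. Let $\tau$ be the semisimple part of $\varphi(x)$, and let $(P',\varphi')$ be a central modification of type $\lambda$ at $x$. Then
\[
\xi'=(P',\varphi',x,\langle\lambda,\tau\rangle)\in MS(H_\lambda\CF).
\]
\end{theorem}

\begin{proof}
Let $h\in H^\lambda$ be the central modification. Let $z$ be its image in $\PP$, and put $\zeta=(z,\xi')$. Take $C=MS(N(\CD_Y\otimes K))$, which is closed. Every $K$-module is locally a quotient of a free one, so $C$ contains $MS(N(\CF'))$ for all $\CF'\in D_K(Y)$.

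By Lemmas \ref{lem_bound} and \ref{lem_corr}, each point of $\Sigma$ is a modification of $P'$ at $x$ which lies in $\overline\Gr^{-\lambda}$ and on which $\varphi'$ is regular. Near $h$ we have $N(\CF')=i_*p^*\CF'$, and $q^*\xi'=p^*\xi$ at $h$, so $z\in\Sigma$. By Lemma \ref{lem_isolated}, applied to $(P',\varphi')$ and $-\lambda$, the point $z$ is isolated in $\Sigma$. Let $\Theta^\bullet$ be the functor of Proposition \ref{prop_isolated}.

\medskip
\underline{Claim}: let $\CM$ be a coherent $K$-module on $Y$. Then $\Theta^j(N(\CM))=0$ for $j\neq0$, and $\Theta^0(N(\CM))\neq0$ if and only if $\xi\in MS(\CM)$.

\medskip
Let us deduce the theorem from the claim. The functor $\theta(\CM)=\Theta^0(N(\CM))$ is exact on coherent modules. For a bounded complex $\CF'$ with coherent cohomology, the truncation triangles give natural isomorphisms $\Theta^j(N(\CF'))=\theta(H^j\CF')$. Extend $\theta$ by filtered colimits to an exact functor on all $K$-modules.

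Write $\CF|_Y$ as a filtered colimit of bounded complexes $\CF_\alpha$ with coherent cohomology. The colimit of the natural surjections $H^j(f_*N(\CF_\alpha))_{\xi'}\to\theta(H^j\CF_\alpha)$ is a surjection
\[
H^j(H_\lambda\CF)_{\xi'}\twoheadrightarrow\theta(H^j\CF).
\]
As $\xi\in MS(\CF)$, some $H^j\CF$ has a coherent submodule $\CM$ with $\xi\in MS(\CM)$. Then $0\neq\theta(\CM)\subseteq\theta(H^j\CF)$, so $\xi'\in MS(H_\lambda\CF)$.

We now prove the claim. Choose a lattice $\CM_0$ in $\CM$. Near $h$, the module $N(\CM)$ has the lattice $i_*p^*\CM_0$. By Lemma \ref{lem_lattice} it extends to a lattice $\CN_0$ on $Z$. Let $Q\subseteq T^*Z$ be the variety of covectors based on $H^\lambda$ whose restriction to $H^\lambda$ lies in $p^*T^*Y$. It has dimension $\dim Z+\dim Y$, and the natural map $\pi:Q\to T^*Y$ is smooth. Near $\rho(\zeta)$, the module $\CN_0/\hbar$ is $\pi^*(\CM_0/\hbar)$, pushed forward from $Q$.

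Let $\Gamma$ be the scheme-theoretic intersection of $Q$ with the image of $\rho$. It is locally cut out in $Q$ by $\dim\PP$ equations, and
\[
\dim Q-\dim\PP=\dim Y'+\dim Y=\dim(T^*Y\times\Xo).
\]
Its points are the triples $(h_1,\xi_1,\xi_1')$ with $h_1\in H^\lambda$ and $p^*\xi_1=q^*\xi'_1$. By Lemma \ref{lem_corr}, a point of the fibre of $\Gamma\to T^*Y\times\Xo$ over $(\xi,x)$ is determined by a modification of $P$ at $x$ on which $\varphi$ is regular. By Lemma \ref{lem_isolated}, now applied to $(P,\varphi)$ and $\lambda$, this map is quasi-finite at $\zeta$.

Hence $\Gamma$ has the expected dimension at $\zeta$. Its equations form a regular sequence there, so it is Cohen--Macaulay. A quasi-finite map from a Cohen--Macaulay scheme to a smooth variety of the same dimension is flat. Thus $\Gamma\to T^*Y$ is flat at $\zeta$, and near $\zeta$
\[
L\rho^*(\CN_0/\hbar)=\CO_\Gamma\otimes^L_{\CO_Q}\pi^*(\CM_0/\hbar)=\CO_\Gamma\otimes_{\CO_{T^*Y}}(\CM_0/\hbar).
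\]
This is concentrated in degree $0$. By faithful flatness, its stalk at $\zeta$ is nonzero if and only if $\xi\in\mathrm{supp}(\CM_0/\hbar)=MS(\CM)$. The claim follows from Proposition \ref{prop_isolated}.3.
\end{proof}

\begin{corollary}\label{cor_main}
Let $\CF\in D(\Bun)$ and $x\in\Xo$. The following are equivalent.\\
1) $\varphi(x)$ is nilpotent for every $(P,\varphi)\in SS(\CF)$.\\
2) For every $\lambda$, each point $(P',\varphi',x,a)$ of $SS(H_\lambda\CF)$ over $x$ has $a=0$.\\
In particular, $SS(\CF)\subseteq\Nilp$ if and only if $SS(H_\lambda\CF)\subseteq T^*\Bun\times0_{\Xo}$ for all $\lambda$.
\end{corollary}

\begin{proof}
Hecke functors commute with $-\otimes K$, so by Lemma \ref{lem_ms}.3 the results above apply to $SS$. Proposition \ref{prop_upper} shows that 1) implies 2).

Conversely, let $(P,\varphi)\in SS(\CF)$, and suppose that the semisimple part $\tau$ of $\varphi(x)$ is nonzero. It lies in the centre of $\fl$. The invariant form is non-degenerate on this centre, which is spanned by cocharacters. So $\langle\lambda,\tau\rangle\neq0$ for some cocharacter $\lambda$ of the centre of $L$. By Theorem \ref{thm_lower}, 2) fails.
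\end{proof}

\begin{remark}
1) Finitely many $\lambda$ suffice: take a basis of the central cocharacters of each Levi subgroup containing $T$. Finitely many $x$ also suffice to force $SS(\CF)\subseteq\Nilp$, because the invariant polynomials of $\varphi$ are sections of finitely many fixed line bundles on $X$.

2) Let $S$ be empty. D-modules with nilpotent singular support are ind-holonomic with regular singularities (\cite{AGKRRV}). So the condition on the $H_\lambda\CF$ in Theorem \ref{thm_main} forces $\CF$ to be of this kind.
\end{remark}

We finish with eigensheaves. Let $\sigma$ be a $\check G$-bundle on $\Xo\times\mathrm{Spec}\,k[[\hbar]]$ with an $\hbar$-connection along $\Xo$. Its reduction is a $\check G$-Higgs bundle, with Higgs field $\vartheta$. The Cartan subalgebra of $\check G$ is $\ft^*$, so $\vartheta$ has a Hitchin image in the Hitchin base of $G$ over $\Xo$. Each associated bundle $V_{\lambda,\sigma}$ is a coherent $\CR_{\Xo}$-module without $\hbar$-torsion.

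\begin{corollary}\label{cor_eigen}
Let $\CF\in D_K(\Bun)$. Suppose that $H_\lambda\CF\cong\CF\boxtimes_KV_{\lambda,\sigma}[\hbar^{-1}]$ for all $\lambda$. Then every $(P,\varphi)\in MS(\CF)$ has the same Hitchin image as $\vartheta$.
\end{corollary}

The isomorphisms need not respect any lattice in $\CF$, nor be compatible with each other. We assert only an inclusion, not that $MS(\CF)$ fills the fibre.

\begin{proof}
Fix $x\in\Xo$. Let $\tau,\kappa\in\ft^*=X^*(T)\otimes k$ represent the semisimple parts of $\varphi(x)$ and $\vartheta(x)$. We must show that $\kappa\in W\tau$. By Lemma \ref{lem_ms}, the part of $MS(H_\lambda\CF)$ over $x$ is
\[
MS(\CF)\times\{\langle\mu,\kappa\rangle:\mu\text{ a weight of }V_\lambda\}.
\]
So Proposition \ref{prop_upper} and Theorem \ref{thm_lower} give, respectively:

i) for every $\lambda$, $\langle\lambda,\kappa\rangle=\langle\mu,\tau\rangle$ for some weight $\mu$ of $V_\lambda$;

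ii) for every $\lambda$ central in $L$, $\langle\lambda,\tau\rangle=\langle\mu,\kappa\rangle$ for some weight $\mu$ of $V_\lambda$.

Let $l:k\to\QQ$ be $\QQ$-linear, and let $\tau_l,\kappa_l\in X^*(T)_\QQ$ be the images of $\tau,\kappa$. Identify $X^*(T)_\QQ$ with $X_*(T)_\QQ$ by a $W$-invariant positive definite form. The weights of $V_\lambda$ lie in the convex hull of $W\lambda$. So i) gives $\langle\lambda,\kappa_l\rangle\leq\max_w\langle\lambda,w\tau_l\rangle$ for all $\lambda$. That is, $\kappa_l$ lies in the convex hull of $W\tau_l$.

Every coroot which kills $\tau$ also kills $\tau_l$. So in ii) we may take $\lambda$ to be a positive multiple of $\tau_l$, and the Cauchy--Schwarz inequality gives $|\tau_l|\leq|\kappa_l|$. By strict convexity of the norm, $\kappa_l\in W\tau_l$.

Thus $\mathrm{Hom}_\QQ(k,\QQ)$ is the union of the finitely many subspaces $\{l:\kappa_l=w\tau_l\}$, $w\in W$. One of them is the whole space, and for this $w$ we have $\kappa=w\tau$.
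\end{proof}

\section{Appendix: review of $\hbar$-differential operators}
The facts below are standard. We include proofs in the form used above.

\begin{lemma}\label{lem_ring}
Let $U$ be a smooth affine variety, $R=\Gamma(U,\CR_U)$, and $\fm$ the maximal ideal of $\xi\in T^*U$. Put $\hat\CR_\xi=\varprojlim R/\fm^n$; it does not change when $U$ is shrunk around the base point of $\xi$.\\
1) $R$ is left and right Noetherian, of finite global dimension.\\
2) $\fm$ has the Artin--Rees property, and $\hat\CR_\xi$ is flat over $R$. For a finitely generated module $M$, $\hat\CR_\xi\otimes_RM$ is the $\fm$-adic completion of $M$.\\
3) $\hbar$ lies in the Jacobson radical of $\hat\CR_\xi$, and $\hat\CR_\xi/\hbar=\hat\CO_{T^*U,\xi}$.
\end{lemma}

\begin{proof}
1) The associated graded ring of $R$ for the order filtration is $\CO(T^*U)\otimes k[[\hbar]]$, which is regular of finite dimension.

2) We may shrink $U$ so that it has \'etale coordinates $y_i$ generating the ideal of the base point of $\xi$. Put $\eta_i=\hbar\partial_i-\xi(\partial_i)$. The Rees ring $\bigoplus\fm^ns^n$ is generated over $\CO(U)\otimes k[[\hbar]]$ by $\hbar s$, $\hbar s^2$, $y_is$, $\eta_i$ and $\eta_is$. Give the last two kinds of generators degree $1$ and the others degree $0$. All commutators of generators have degree $0$, so the associated graded ring is commutative and finitely generated over $\CO(U)\otimes k[[\hbar]]$. Hence the Rees ring is Noetherian. The Artin--Rees lemma and the exactness of completion now follow as for commutative rings.

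3) The first assertion holds because $\hbar\in\fm$, and the second follows from 2).
\end{proof}

\begin{lemma}\label{lem_lattice}
Use the notation of \S\ref{sec_isolated}.\\
1) A coherent $K$-module on a smooth variety has a lattice. Any lattice over an open subset extends to one.\\
2) Inverting $\hbar$ in the Hom groups of $\mathcal C_0$ gives a triangulated category equivalent to $\mathcal C$.\\
3) For $\CN_0\in\mathcal C_0$, $f_*\CN_0$ is a perfect complex of $R$-modules.
\end{lemma}

\begin{proof}
1) A quasi-coherent $\CR$-module is the union of its coherent submodules, so a lattice $\CN_1$ exists. Extend the given lattice from the open subset to a coherent submodule, and add $\hbar^m\CN_1$ for $m$ large.

2) By Lemma \ref{lem_ring}.1, bounded complexes of $\CR_Z$-modules with coherent cohomology are compact. Hence
\[
\mathrm{Hom}(\CN_0[\hbar^{-1}],\CN_0'[\hbar^{-1}])=\mathrm{Hom}(\CN_0,\CN_0')[\hbar^{-1}],
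\]
and the functor is fully faithful. Its essential image is closed under shifts and cones. It contains every module in $\mathcal C$, by 1) and Lemma \ref{lem_ms}.1. So it is all of $\mathcal C$.

3) A coherent $\CR_Z$-module has a left resolution by finite sums of modules $\CR_Z\otimes_{\CO_Z}\CO(-m)$. The direct image of such a module is $R\otimes_kR\Gamma(\PP,\omega_\PP(-m))$. As $f_*$ has finite cohomological amplitude, $f_*\CN_0$ is bounded with finitely generated cohomology. It is perfect by Lemma \ref{lem_ring}.1.
\end{proof}

\end{document}
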